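\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Ocal}{{\mathcal O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition-lemma}[theorem]{Definition-Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multiplication by $n$ and the top Hodge class]
{Multiplication by $n$ and the Order of the\\ Top Chern Class of the Hodge Bundle}
\author{Claude}
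\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Ekedahl and van der Geer for the order of
$\lambda_g$ in the integral Chow ring of $\Acal_g$. The upper bound follows from
one identity for the direct image of the structure sheaf under multiplication
by~$n$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Acal_g$ for the stack over $\ZZ$ that classifies principally polarized
abelian schemes $\pi\colon A\to S$ of relative dimension $g\ge1$. The cotangent
spaces along the zero section form the Hodge bundle $\EE$ on $\Acal_g$, and we put
$\lambda_i=c_i(\EE)$. For a field $k$ we regard these classes as elements of the
Chow ring $CH^*(\Acal_g\otimes k)$ with integer coefficients.

Van der Geer \cite{vdG} showed that $\lambda_g$ is a torsion class. Let $n_g$ be
the greatest common divisor of the numbers $p^{2g}-1$ for all large primes $p$.
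Ekedahl and van der Geer \cite[Thm.~3.5, Cor.~4.5]{EvdG} proved that
\begin{equation}\label{bounds}
\frac{n_g}{2}\ \Big|\ \ord(\lambda_g)\ \Big|\ (g-1)!\,n_g .
\end{equation}
Their upper bound is valid over every field. Their lower bound is obtained in
cohomology, so in positive characteristic it concerns the part of $n_g/2$ prime to
the characteristic. We shall give a simpler proof of this theorem.

Two proofs of the upper bound are known to us. The one in \cite{EvdG} passes to a
cover of $\Acal_g$ over which the universal family has a line bundle of large prime
order. It then uses the cohomology of the Poincar\'e bundle and the topological
filtration on the $K$-theory of a stack, whose multiplicativity rests on the moving
lemma. The other is due to Bishop and Zeng \cite{BZ}, who have recently found the
exact order: for $g\ge2$ it is $n_g$, except in characteristic $2$, where it is
$n_g/2$. For their upper bound they show that translation by an $n$-torsion section
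acts trivially on Chow groups once $n$ is inverted. This involves a Chern class
formula for the origin of a Jacobian, a surjection from a Jacobian onto a given
abelian variety, a lifting of torsion points, and a d\'evissage from the fibres to
the family.

Like \cite{vdG} and \cite{EvdG}, we read off $\lambda_g$ from the class of
$R\pi_*\Ocal_A$. What is new is the way this class is annihilated. Let $F$ be the
direct image of $\Ocal_A$ under multiplication by $n$, and let $V$ be the bundle of
functions on the kernel $A[n]$. Multiplication by $n$ is an $A[n]$-torsor, so
\[
F\otimes F\cong F\otimes\pi^*V .
\]
In $K$-theory we may cancel $F$ at the cost of a power of $n$. Pushing forward to
$S$ and taking $c_g$ then gives the upper bound. No cover, Fourier transform,
filtration or Jacobian is needed for this. We do not recover the sharper result of
\cite{BZ}. The idea of extracting the factor $n^{2g}-1$ from the $n$-torsion goes
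back to Sullivan's work on Euler classes \cite{Su}, and is present in both earlier
proofs.

The second section recalls some standard facts and the third proves the upper
bound. In the fourth we obtain the lower bound from the curves used in
\cite{EvdG}, working directly with the Hodge bundle. For completeness we also
derive there the accompanying theorem of \cite{EvdG} on the de Rham bundle, on
which \eqref{bounds} no longer depends.

\section{Chow groups and $K$-theory}

We use the Chow groups of quotient stacks defined by Totaro \cite{To} and by Edidin
and Graham \cite{EG}. They agree with those of Kresch \cite{Kr}. For a smooth
quotient stack they are also the operational Chow groups \cite[Prop.~19]{EG}, so a
relation on $\Acal_g\otimes k$ holds for every family over a $k$-scheme.

The definition itself reduces our problem to schemes. A level structure gives
$\Acal_g\otimes k=[Y/G]$, where $Y$ is smooth and quasi-projective and
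$G=\GL_{2g}(\ZZ/m)$ for a large $m$ invertible in $k$ \cite[Ch.~7]{MFK}. Let $U$ be
the open set where $G$ acts freely in the sum of $g+1$ copies of the regular
representation. Its complement has codimension $>g$. Then $S=(Y\times U)/G$ is a
smooth quasi-projective $k$-scheme mapping to $\Acal_g\otimes k$, and by definition
\begin{equation}\label{approx}
CH^g(\Acal_g\otimes k)=CH^g(S).
\end{equation}

For a smooth quasi-projective $k$-scheme $X$ let $K(X)$ be the Grothendieck ring of
vector bundles. It is also the Grothendieck group of coherent sheaves, so a proper
map $\pi$ between such schemes has a push-forward $\pi_!=\sum(-1)^iR^i\pi_*$. We
recall the proof of the following well-known fact.

\begin{lemma}\label{cancel}
If $F$ is a vector bundle of rank $r$ on $X$, then $[F]$ divides a power of $r$ in
$K(X)$.
\end{lemma}

\begin{proof}
It suffices to show that $(r-[F])^a=0$ for some $a$ and to expand this power. By
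the splitting principle we need only show that $1-[L]$ is nilpotent for a line
bundle $L$. If $L$ is generated by $m$ sections, their Koszul complex is exact and
gives $(1-[L]^{-1})^m=0$. So $[L]\equiv1$ modulo the nilradical of $K(X)$. Every
line bundle has the form $L_1\otimes L_2^{-1}$ with $L_1$ and $L_2$ of this kind.
\end{proof}

\section{The upper bound for the order of $\lambda_g$}

Let $\pi\colon A\to S$ be a principally polarized abelian scheme of relative
dimension $g$ over a smooth quasi-projective $k$-scheme, and let $E$ be its Hodge
bundle. Then $A$ is smooth and quasi-projective as well. Cup product identifies
$R^i\pi_*\Ocal_A$ with $\Lambda^iR^1\pi_*\Ocal_A$, and the polarization identifies
$R^1\pi_*\Ocal_A$ with $E^\vee$ (see \cite[\S\S2.5, 5.1]{BBM}). Thus
\[
\chi:=\pi_![\Ocal_A]=\sum_{i=0}^g(-1)^i[\Lambda^iE^\vee]\in K(S).
\]
The first lemma is formal. The case $w=1$ appears in \cite[Lemma~3.1]{EvdG}.

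\begin{lemma}\label{chern}
If $w\in K(S)$ has rank $r$, then $c_g(w\chi)=(-1)^{g-1}(g-1)!\,r\,c_g(E)$.
\end{lemma}

\begin{proof}
Write $w$ as a difference of two vector bundles. Both sides are universal integral
polynomials in the Chern roots of these bundles and the Chern roots
$x_1,\dots,x_g$ of $E$. We may therefore treat all the roots as indeterminates and
compute over $\QQ$. We have
\[
\ch(w\chi)=\ch(w)\prod_{j=1}^g(1-e^{-x_j})
=r\,x_1\cdots x_g+(\text{terms of degree}>g),
\]
and the formula $c=\exp\bigl(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\ch_j\bigr)$ gives the
result.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
For every $n\ge2$ there is an $a\ge0$ such that
\[
n^a(n^{2g}-1)\,(g-1)!\,c_g(E)=0\quad\text{in }CH^g(S).
\]
\end{lemma}

\begin{proof}
Let $f\colon A\to A$ be multiplication by $n$. It is finite and flat of degree
$n^{2g}$, and $\pi f=\pi$. So $F=f_*\Ocal_A$ and $V=\pi_*\Ocal_{A[n]}$ are vector
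bundles of rank $n^{2g}$ on $A$ and $S$ respectively.

The map $(x,y)\mapsto(x,x+y)$ is an isomorphism from $A\times_SA[n]$ to
$A\times_{f,A,f}A$ that commutes with the first projections. By base change it
gives $f^*F\cong\pi^*V=f^*\pi^*V$. Applying $f_*$ and the projection formula we get
\[
F\otimes F\cong F\otimes\pi^*V .
\]
By Lemma~\ref{cancel} the class $[F]$ divides some $n^a$, and therefore
\[
n^a[F]=n^a[\pi^*V]\quad\text{in }K(A).
\]
Now apply $\pi_!$. We have $\pi_![F]=\chi$, because $f$ is finite and $\pi f=\pi$.
We have $\pi_![\pi^*V]=[V]\chi$ by the projection formula. Hence
\[
n^a([V]-1)\,\chi=0\quad\text{in }K(S),
\]
and we conclude by Lemma~\ref{chern} with $w=n^a([V]-1)$.
\end{proof}

\begin{definition-lemma}\label{ng}
Put
\[
n_g=2^{3+v_2(g)}\prod_{\ell}\ell^{1+v_\ell(g)},
\]
where $\ell$ runs over the odd primes with $\ell-1\mid 2g$ and $v_\ell$ is the
$\ell$-adic valuation. A positive integer $d$ divides $n_g$ if and only if it
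divides $p^{2g}-1$ for all but finitely many primes $p$. In particular $n_g$ is the
number defined in the introduction.
\end{definition-lemma}

\begin{proof}
By Dirichlet's theorem the second condition says that the exponent of $(\ZZ/d)^*$
divides $2g$. This can be tested on the prime powers dividing $d$. The exponent of
$(\ZZ/\ell^s)^*$ is $\ell^{s-1}(\ell-1)$ for odd $\ell$. For $\ell=2$ it is
$2^{s-2}$ if $s\ge3$, and it divides $2$ otherwise.
\end{proof}

\begin{theorem}\label{upper}
For every field $k$ we have $(g-1)!\,n_g\lambda_g=0$ in $CH^g(\Acal_g\otimes k)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{key} to the family over the scheme $S$ of \eqref{approx}. It shows
that $(g-1)!\,\lambda_g$ has finite order $d$, and that $d$ divides $p^{2g}-1$ for
every prime $p\nmid d$. Hence $d$ divides $n_g$.
\end{proof}

\begin{remark}
The integer $n$ need not be invertible on $S$. The same argument therefore gives
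$(g-1)!\,n_gc_g(E)=0$ when $S$ is smooth and quasi-projective over $\ZZ$. So the
difficulty described in \cite[Rem.~3.6]{EvdG}, which was first overcome in
\cite{BZ}, does not arise here.
\end{remark}

\section{The lower bound and the de Rham bundle}

Following \cite{EvdG} we detect torsion on cyclic groups of automorphisms. Let $k$
be algebraically closed and let $q$ be a power of a prime $\ell$ invertible in $k$.
An action of $\mu_q$ on a principally polarized abelian variety of dimension $g$
defines a map $B\mu_q\to\Acal_g\otimes k$. Recall that
\[
CH^*(B\mu_q)=\ZZ[t]/(qt),
\]
where the character $\zeta\mapsto\zeta^a$ has first Chern class $at$ (see
\cite{To}). In particular $t^j$ has order $q$ for all $j>0$. The same is true of
$t^j$ in $\ell$-adic cohomology and, for $k=\CC$, in integral cohomology.

\begin{proposition}\label{cyclic}
Let $1\le i\le g$, and suppose that $q>1$ is the $\ell$-part of $n_i/2$. There is a
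map $B\mu_q\to\Acal_g\otimes k$ under which $c(\EE)$ pulls back to
$\prod_{j=1}^i(1+a_jt)$, with all $a_j$ prime to $\ell$.
\end{proposition}

\begin{proof}
The formula for $n_i$ shows that $q>2$ and that $\varphi(q)=(\ell-1)q/\ell$ divides
$2i$. Consider the smooth projective curve $C$ with $\mu_q$-action given by
\[
y^\ell=x(x^{q/\ell}-1),\qquad \zeta\cdot(x,y)=(\zeta^\ell x,\zeta y).
\]
The polynomial in $x$ has simple roots, and its degree $q/\ell+1$ is prime to
$\ell$ because $q>2$. So $x\colon C\to\PP^1$ is a cyclic cover of degree $\ell$
with $q/\ell+2$ branch points, and the Hurwitz formula shows that $C$ has genus
$h=\varphi(q)/2$. Since $C/\mu_\ell=\PP^1$, no non-zero regular differential on $C$
is invariant under $\mu_\ell$. Thus every character $\zeta\mapsto\zeta^a$ that
occurs in $H^0(C,\Omega^1_C)$ has $a$ prime to $\ell$. Now take the product of
$i/h$ copies of the Jacobian of $C$ and of $g-i$ elliptic curves with trivial
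action.
\end{proof}

\begin{corollary}\label{lower}
Over a field of characteristic $0$ the order of $\lambda_g$ is a multiple of
$n_g/2$. Over a field of characteristic $p>0$ it is a multiple of the prime-to-$p$
part of $n_g/2$.
\end{corollary}

\begin{proof}
Pass to an algebraic closure. For each prime $\ell\mid n_g/2$ different from the
characteristic, apply Proposition~\ref{cyclic} with $i=g$. The class $\lambda_g$
pulls back to $a_1\cdots a_gt^g$, which has order $q$.
\end{proof}

This completes the proof of \eqref{bounds}.

We turn to the classes $r_j=c_j(\Hcal)$, where $\Hcal$ is the first de Rham
cohomology of the universal family. We consider them in
$H^{2j}(\Acal_g\otimes k,\ZZ_\ell(j))$, with $k$ algebraically closed and $\ell$
invertible in $k$, and in the integral cohomology of $\Acal_g\otimes\CC$. The proof
of the next proposition is Moonen's \cite[\S3]{Mo}. It takes the place of the
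theorem of Grothendieck on flat bundles that is used in \cite{EvdG}.

\begin{proposition}\label{derham}
In these groups $r_j=0$ for odd $j$, and $n_ir_{2i}=0$ for $i\ge1$.
\end{proposition}

\begin{proof}
The Hodge filtration of $\Hcal$ has graded pieces $\EE$ and $\EE^\vee$. In terms of
the Chern roots $x_j$ of $\EE$ this gives
\begin{equation}\label{hodge}
c(\Hcal)=c(\EE)c(\EE^\vee)=\prod_j(1-x_j^2),
\end{equation}
which has no terms of odd degree. In characteristic $p$ the graded pieces of the
conjugate filtration of $\Hcal$ are the Frobenius pullbacks of $\EE^\vee$ and $\EE$
\cite[\S2.3]{Ka}. There we also have $c(\Hcal)=\prod_j(1-p^2x_j^2)$, so that
$(p^{2i}-1)r_{2i}=0$.

Fix a power $m$ of $\ell$. Since $\Acal_g$ is smooth over $\ZZ$, for each
$p\ne\ell$ there is a map
\[
H^{4i}(\Acal_g\otimes\overline\QQ,\ZZ/m(2i))\longrightarrow
H^{4i}(\Acal_g\otimes\overline\FF_p,\ZZ/m(2i))
\]
that respects Chern classes \cite[Arcata, V]{De}. By constructibility and generic
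base change \cite[Th.~finitude, 1.9]{De}, these groups are finite and the map is
bijective for almost all $p$. (These results on schemes are applied to the nerve of
an \'etale chart of finite type. Only finitely many of its terms matter in a given
degree.) So the class $r_{2i}$ on the left is killed by $p^{2i}-1$ for almost all
$p$, and hence by $n_i$. Its image on the right is then killed by $n_i$ for every
$p\ne\ell$.

The limit over $m$ gives the $\ell$-adic statement, as the cohomology does not
change under extension of an algebraically closed field. Finally,
$H^{4i}(\Acal_g\otimes\CC,\ZZ)$ is finitely generated, so by the comparison theorem
it embeds in the product of the $\ell$-adic groups.
\end{proof}

We arrive at \cite[Thm.~4.4]{EvdG}.

\begin{theorem}
The classes $r_j$ with $j$ odd vanish. For $1\le i\le g$ the order of $r_{2i}$ in
integral cohomology is $n_i/2$ or $n_i$, and its order in $\ell$-adic cohomology is
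the $\ell$-part of one of these two numbers.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{derham} only the lower bound remains. By \eqref{hodge},
the map of Proposition~\ref{cyclic} pulls $r_{2i}$ back to
$(-1)^i(a_1\cdots a_i)^2t^{2i}$. The order of this class is the $\ell$-part of
$n_i/2$.
\end{proof}

\end{document}
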